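\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\allowdisplaybreaks[4]

\title{A Wiener-type Criterion and Optimal Boundary Regularity for the Monge-Amp\`ere Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Monge-Amp\`ere obstacle problem when the coincidence set reaches the fixed boundary at one point. If the boundary value grows like an arbitrary nondecreasing function $\varphi(|x|)$, the free boundary is $C^1$ if and only if $\int_0 r\,dr/\varphi(r)=\infty$. When the fixed boundary is flat enough, we find the height of the free boundary up to constants. Under a doubling condition we also prove the scale-invariant curvature bound and determine the modulus of continuity of the normal. For quadratic growth we obtain the exact leading term, which solves an $L_p$ Minkowski problem. These results extend and sharpen theorems of Han and Huang.
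\end{abstract}

\section{Introduction}
We are concerned with the shape of the free boundary in the obstacle problem
\begin{equation}\label{eq}
\det D^2v=f\chi_{\{v>0\}}\quad\text{in }\Omega,\qquad v=v_0\quad\text{on }\partial\Omega,
\end{equation}
at a point where it reaches $\partial\Omega$. Here $n\ge2$, $\Omega\subset\{x_n>0\}$ is a bounded convex domain, $f$ is measurable with $0<\lambda\le f\le\Lambda$, and $v\in C(\overline\Omega)$ is a nonnegative convex Alexandrov solution. We assume throughout that $0\in\partial\Omega$, that $\{x_n=0\}$ is the only supporting hyperplane of $\Omega$ at $0$, that
\begin{equation}\label{zero}
v_0(0)=0,\qquad v_0>0\quad\text{on }\partial\Omega\setminus\{0\},
\end{equation}
and that the coincidence set $K=\{x\in\overline\Omega:v(x)=0\}$ has interior points. The free boundary is $\Gamma=\partial K$.

After a shear $x'\mapsto x'-x_nX$, we may suppose that the positive $x_n$-axis meets the interior of $K$. Over a small closed ball $B'_{r_0}\subset\R^{n-1}$, the lower parts of $\partial\Omega$ and $\Gamma$ are then graphs of convex functions,
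\[
x_n=b(x')\quad\text{and}\quad x_n=h(x'),\qquad 0\le b\le h,\quad b(x')=o(|x'|).
\]
We write $g(x')=v_0(x',b(x'))$. The symbols $\lesssim$, $\gtrsim$, $\sim$ denote inequalities up to constants that do not depend on the point or the scale.

For positive boundary values, Savin \cite{Sa} proved that $\Gamma$ is $C^{1,\gamma}$, and that it is $C^{1,1}$ and uniformly convex if $f=1$. Smoothness and analyticity are due to G\'alvez, Jim\'enez and Mira \cite{GJM} in the plane and to Huang, Tang and Wang \cite{HTW} in all dimensions. Jin, Tu and Xiong \cite{JTX} gave a local theory at exposed points of $K$, also for right-hand sides $fv^q$. Further results on that equation are in \cite{DL,JMSTX}. All these regularity results concern interior points.

The contact problem was taken up by Han and Huang \cite{HH}, for $f=1$, $b=0$ and $v_0\in C^{1,\beta}$ with $\beta>1-\frac2n$. For $g\sim|x'|^2$ they proved
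\[
h\sim|x'|\Big(\log\frac1{|x'|}\Big)^{-n/2},\qquad |D^2h|\le C|x'|^{-C},
\]
and deduced that $\Gamma$ is $C^1$, and is $C^{1,Dini}$ exactly when $n\ge3$. For $g\sim|x'|^{2+\frac2n(\alpha-1)}$ with $\alpha>1$ they proved $h\sim|x'|^\alpha$, with $\Gamma\in C^{1,\alpha-1}$ if $\alpha\le2$ and $\Gamma\in C^2$ if $\alpha>2$. They also note, without proof, that smooth $f$ and sufficiently flat boundaries can be allowed.

Our first theorem assumes nothing about the growth or the smoothness of $v_0$. Put
\[
\underline g(r)=\min_{r\le|x'|\le r_0}g,\qquad \overline g(r)=\max_{|x'|\le r}g .
\]

\begin{thm}\label{T1}
Under the assumptions above, the following hold.
\begin{itemize}
\item[(i)] $K\subset\{x_n\ge c|x'|\}$ for some $c>0$ if and only if $\int_0r\,dr/\underline g(r)<\infty$.
\item[(ii)] If $\int_0r\,dr/\overline g(r)=\infty$, then $\Gamma\in C^1$.
\item[(iii)] If $n=2$, then $\Gamma\in C^1$ if and only if $\int_0r\,dr/\underline g_\pm(r)=\infty$ for both signs, where $\underline g_\pm(r)=\min_{r\le s\le r_0}g(\pm s)$.
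\end{itemize}
\end{thm}

Now let $\varphi$ be any positive nondecreasing function on $(0,1]$, and suppose that near $0$
\begin{equation}\label{growth}
C^{-1}\varphi(|x'|/C)\le g(x')\le C\varphi(C|x'|).
\end{equation}
Define
\[
\Phi(r)=1+\int_{\min\{r,1\}}^1\frac{s\,ds}{\varphi(s)},\qquad \omega(r)=\Phi(r)^{-n/2}.
\]

\begin{thm}\label{T2}
Assume \eqref{growth}. Then $\Gamma\in C^1$ if and only if $\int_0r\,dr/\varphi(r)=\infty$. If in addition
\begin{equation}\label{flat}
b(x')\le C|x'|\,\omega(C|x'|),
\end{equation}
then near $0$, with other constants $c,C>0$,
\[
c|x'|\,\omega(c|x'|)\le h(x')\le C|x'|\,\omega(C|x'|).
\]
\end{thm}

\begin{thm}\label{T3}
Assume \eqref{growth}, \eqref{flat}, $f\in C^\infty(\overline\Omega)$, $\omega(0+)=0$ and $\omega(2r)\lesssim\omega(r)$. Then near $0$
\begin{equation}\label{curv}
|D^2h(x')|\lesssim\frac{\omega(|x'|)}{|x'|}\sim\frac{h(x')}{|x'|^2},
\end{equation}
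and on a small ball the modulus of continuity of $\nabla h$ is comparable to
\[
\omega^\sharp(\delta)=\delta\sup_{\delta\le r\le1}\frac{\omega(r)}r .
\]
In particular, $\Gamma\in C^{1,Dini}$ if and only if $\int_0\omega(r)\,dr/r<\infty$.
\end{thm}

\begin{corollary}\label{Cor}
Assume \eqref{growth}, \eqref{flat} and $f\in C^\infty(\overline\Omega)$.
\begin{itemize}
\item[(i)] Let $\varphi(r)=r^2(\log\frac1r)^\nu$ near $0$. Then $\Gamma\in C^1$ if and only if $\nu\le1$, and $\Gamma\in C^{1,Dini}$ if and only if $\nu<1-\frac2n$. The modulus of continuity of $\nabla h$ is comparable to $(\log\frac1\delta)^{-n(1-\nu)/2}$ if $\nu<1$, and to $(\log\log\frac1\delta)^{-n/2}$ if $\nu=1$.
\item[(ii)] Let $\varphi(r)=r^{2+\frac2n(\alpha-1)}$. If $\alpha<1$, then $\Gamma\notin C^1$. If $1<\alpha\le2$, then $\Gamma\in C^{1,\alpha-1}$. If $2<\alpha<3$, then $\Gamma\in C^{2,\alpha-2}$. These exponents are optimal for noninteger $\alpha$. If $\alpha\ge3$, then $\Gamma\in C^{2,\gamma}$ for every $\gamma<1$.
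\end{itemize}
\end{corollary}

The case $\nu=0$ is the dichotomy between $n=2$ and $n\ge3$ found in \cite{HH}. In that case we can also identify the leading term of $h$. Let $\kappa=\frac14\mathrm B(\frac1n,\frac1n)$, where $\mathrm B$ is Euler's Beta function.

\begin{thm}\label{T4}
Suppose that $f$ is continuous at $0$, that $b(x')=o\big(|x'|(\log\frac1{|x'|})^{-n/2}\big)$, and that $g=(1+o(1))Q$ at $0$. Here $Q$ is convex, $2$-homogeneous and positive away from $0$, with Legendre transform $Q^*$. Then
\[
h(x')=(1+o(1))\,\|x'\|_{\mathcal K}\Big(\log\frac1{|x'|}\Big)^{-n/2},
\]
where $\|\cdot\|_{\mathcal K}$ is the gauge of the convex body $\mathcal K\subset\R^{n-1}$ whose support function $\sigma>0$ solves
\begin{equation}\label{mink}
\det(\nabla^2\sigma+\sigma I)=\frac1{f(0)}\Big(\frac{\kappa\sigma}{Q^*}\Big)^n\quad\text{on }\mathbb S^{n-2}.
\end{equation}
(For $n=2$ the left side is $1$.) In particular, if $Q=\frac12x'\cdot Ax'$, then
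\[
h(x')=(1+o(1))\sqrt{\frac{\det A}{f(0)}\,x'\cdot Ax'}\ \left(\frac{\mathrm B(\frac1n,\frac1n)}{2\log\frac1{|x'|}}\right)^{n/2}.
\]
\end{thm}

\begin{remark}
Since $b\le h$, condition \eqref{flat} is necessary for the upper bound in Theorem \ref{T2}. The doubling condition on $\omega$ holds whenever $\varphi(2r)\lesssim\varphi(r)$. It is necessary for the bound $|D^2h|\lesssim h/|x'|^2$. Indeed, along a ray that bound gives $(rh')'\lesssim h'$, hence $rh'\lesssim h$ and $h(2x')\lesssim h(x')$, and Theorem \ref{T2} transfers this to $\omega$.
\end{remark}

\begin{remark}
For $g\sim|x'|^2$, estimate \eqref{curv} improves the bound $C|x'|^{-C}$ of \cite{HH} to $C|x'|^{-1}(\log\frac1{|x'|})^{-n/2}$. For $n\ge3$ the order in \eqref{curv} is optimal, because $\int_{B'_r}\Delta h\gtrsim r^{n-2}\omega(r)$.
\end{remark}

\begin{remark}
We do not characterize $C^1$ contact when $n\ge3$ and $g$ is strongly anisotropic. The condition in Theorem \ref{T1}(ii) is then not necessary. For example, let $n=3$, $b=0$ and $g=|x_1|^{5/3}+x_2^6$. The proof of \eqref{gainA} below, applied to the box $\{|x_1|\le s^{3/5},\,|x_2|\le s^{1/6}\}$, gives $h\lesssim s^{11/15}$ on half of that box, so $h=o(|x'|)$. We also leave open second derivative bounds when \eqref{flat} fails, and regularity beyond $C^{2,\gamma}$ for $\alpha\ge3$.
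\end{remark}

The integral in Theorems \ref{T1} and \ref{T2} arises as follows. The boundary data at scale $\rho$ increase the quantity $(|x'|/h)^{2/n}$ by about $\rho^2/\varphi(\rho)$. We prove this from both sides, with barriers built on the profile $z_+^{1+1/n}$ of the paraboloid solution (see \cite{JTX}). For Theorem \ref{T3} we use Savin's Pogorelov-type computation for level sets \cite{Sa}, as do \cite{HTW,HH}. The new ingredient is the cut-off function, a subsolution that spans many scales. The barriers for Theorem \ref{T4} take their form from the partial Legendre barrier in \cite[Section 4.1]{HH}. We use the exact profile and let it depend on the direction.

Section 2 collects known results. Theorem \ref{T1} is proved in Section 3. Section 4 contains the proofs of Theorems \ref{T2} and \ref{T3} and of Corollary \ref{Cor}, and Section 5 that of Theorem \ref{T4}.

\section{Preliminaries}
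We write $t=x_n$, and fix $\bar t>0$ with $B'_{r_0}\times\{\bar t\}\subset\operatorname{int}K$. The radius $r_0$ is decreased when convenient. We use freely the comparison principle, the fact that Alexandrov solutions are viscosity solutions, and Caffarelli's interior theory; see \cite{Fi}.

\begin{lemma}[{\cite{Sa}, \cite[Section 2]{JTX}}]\label{basic}
Problem \eqref{eq} has a unique solution whenever $v_0$ is the trace of a nonnegative convex function in $C(\overline\Omega)$, and the solution is monotone in $v_0$. If $0<v\le s$ in an open convex set $O\subset\Omega$, then $|O|\le C(n,\lambda)s^{n/2}$.
\end{lemma}

\begin{lemma}[{\cite[Section 2, Theorems 1.4 and 1.5]{JTX}}]\label{local}
Every extreme point of $K$ in $\Omega$ is exposed. Near such a point $\Gamma$ is $C^1$, and it is $C^{2,\gamma}$ if $f\in C^\gamma$, $0<\gamma<1$.

The last estimate is uniform. Suppose that, in coordinates centered at the point, $K\subset\{x_n\ge0\}$ and $K\cap\{x_n\le1\}=\{\psi(x')\le x_n\le1\}$. Suppose also that the top of this cap lies between balls of radii $c(n)$ and $C(n)$ about its center of mass, and that $\{v\le1,\,x_n\le1\}\Subset\Omega$. Then $\|\psi\|_{C^{2,\gamma}(B'_c)}\le C$, where $c,C$ depend only on $n,\lambda,\Lambda,\gamma,\|f\|_{C^\gamma}$.
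\end{lemma}

Under \eqref{zero}, Lemma \ref{local} applies at every point of $\Gamma\setminus\{0\}$. Indeed, suppose that a supporting hyperplane meets $K$ in more than one point. This face has two extreme points, so it has one in $\Omega$. That point is exposed and has only one supporting hyperplane, a contradiction. By convexity, $\Gamma\in C^1$ if and only if $h(x')=o(|x'|)$.

\begin{lemma}[{\cite{Sa}, \cite[Lemma 2.2]{HTW}}]\label{positive}
Let $f$ be smooth, and let $u$ solve \eqref{eq} with positive boundary values and $|\{u=0\}|>0$. Then $\partial u=\{0\}$ on $\{u=0\}$. Moreover, the principal curvatures of $\{u=y\}$ are bounded uniformly for small $y>0$.
\end{lemma}

\begin{lemma}[{\cite{CW}}]\label{CW}
Let $p>d\ge2$, and let $\phi\in C^\gamma(\mathbb S^{d-1})$ be positive. Then $\det(\nabla^2\sigma+\sigma I)=\phi\,\sigma^{p-1}$ has a unique positive $C^{2,\gamma}$ solution with $\nabla^2\sigma+\sigma I>0$. The solution is smooth if $\phi$ is.
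\end{lemma}

Finally, for $w=F(|x'|-\zeta(t))$ a direct computation gives
\begin{equation}\label{det}
\det D^2w=\frac{(F')^{n-1}F''\,(-\zeta'')}{|x'|^{n-2}}.
\end{equation}

\section{$C^1$ Regularity of Free Boundary}
\subsection{Sub-barrier Functions}
Fix $d_0\ge r_0+\operatorname{diam}\Omega$. Choose $\mu_0>0$ so small that $v_0\ge\mu_0d_0$ on the part of $\partial\Omega$ outside the graph of $b$. Define
\begin{gather*}
\mu_k=2^{-k}\mu_0,\qquad \rho_k=\max\{|x'|:\ x'\in B'_{r_0},\ g(x')\le\mu_k|x'|\},\\
d_{k+1}=\rho_k+2^{-n}d_k,\qquad S_k=\sum_{j<k}\frac{d_j}{\mu_j},\qquad
\Psi(r)=1+\int_{\min\{r,r_0\}}^{r_0}\frac{s\,ds}{\underline g(s)} .
\end{gather*}
Then $\rho_k\downarrow0$, $\rho_k\le d_k$ and $0<d_k\to0$.

\begin{lemma}\label{sums}
We have $S_{k+1}\lesssim\Psi(d_k/16)$. If $\Psi(0+)=\infty$, then $\sum\rho_k/\mu_k=\infty$, and hence $S_k\to\infty$.
\end{lemma}
\begin{proof}
Summing $d_{j+1}/\mu_{j+1}\le2\rho_j/\mu_j+\frac12d_j/\mu_j$ gives
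\[
S_{k+1}\le 2d_0/\mu_0+4\sum_{j<k}\rho_j/\mu_j .
\]
The terms with $\rho_j\le d_k/8$ contribute at most $d_k/(2\mu_k)\le S_{k+1}/2$ to the right side. For the other terms write $\rho_j/\mu_j=2\int_{\rho_j/2}^{\rho_j}\mu_j^{-1}ds$. In this range $\underline g(s)\le\mu_j\rho_j\le2\mu_js$. For fixed $s$, the sum of $\mu_j^{-1}$ over all $j$ with $\underline g(s)\le2\mu_js$ is at most $4s/\underline g(s)$. So these terms add up to at most $8\Psi(d_k/16)$, and the first claim follows.

If $\mu_k\ge\underline g(s)/s$, then $\rho_k\ge s$. Hence
\[
\sum_k\frac{\rho_k}{\mu_k}=\int_0^{r_0}\sum_{\rho_k\ge s}\frac1{\mu_k}\,ds\ge\int_0^{r_0}\Big(\frac s{2\underline g(s)}-\frac1{\mu_0}\Big)ds.\qedhere
\]
\end{proof}

Let $G(z)=n\big(\frac{z_+}{n+1}\big)^{1+1/n}$ for $z\le n+1$, and $G(z)=z-1$ for $z\ge n+1$. This function is convex and $C^1$, and
\[
\tfrac12(z-2^{-n})\le G(z)\le z_+,\qquad (G')^{n-1}G''=\tfrac1{n(n+1)}\quad\text{on }(0,n+1).
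\]
Given $A>0$ and $A_0\ge0$, define for $t\ge0$
\begin{gather*}
\sigma_k=(A_0+AS_k)^{n/2},\qquad T_k=\frac{2d_k}{\sigma_{k+1}-\sigma_k},\qquad
\zeta_k(t)=\rho_k+\sigma_kt+d_k\Big[1-\Big(1-\frac t{T_k}\Big)_+^2\Big],\\
w_k=\mu_kd_k\,G\Big(\frac{|x'|-\zeta_k(t)}{d_k}\Big),\qquad \ell_k=\mu_k(|x'|-\sigma_kt-d_k),\qquad w=\sup_{k\ge0}w_k .
\end{gather*}
Each $\zeta_k$ is concave, so $w_k$ and $w$ are convex. Also
\begin{equation}\label{zeta}
\rho_k+\sigma_kt\le\zeta_k(t)\le\rho_k+\sigma_{k+1}t .
\end{equation}

\begin{lemma}\label{sub}
\begin{itemize}
\item[(a)] $\ell_{k+1}\le w_k\le\mu_k(|x'|-\rho_k-\sigma_kt)_+$, and $w\le v_0$ on $\partial\Omega$.
\item[(b)] If $|x'|\le d_0$, $t>0$ and $w(x)>0$, then there is $k$ such that $w_k(x)=w(x)$, $w_k$ is smooth near $x$, and $\det D^2w_k(x)\ge c(n)A^n$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{zeta}, the bounds on $G$, and the definitions of $d_{k+1}$, $\rho_k$ and $\mu_0$.

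For (b), the supremum is attained because $w_k\le\mu_k|x'|$. Take the smallest $k$ that attains it. Then $w_k(x)>\max\{\ell_k(x),0\}$. This follows from (a) if $k\ge1$, and from $\ell_0(x)\le0$ if $k=0$. On the other hand, $w_k\le(\ell_k)_+$ wherever $t\ge T_k$ or $|x'|-\zeta_k\ge(n+1)d_k$. So $t<T_k$ and $0<|x'|-\zeta_k<(n+1)d_k$ at $x$. Thus $w_k$ is smooth near $x$, and by \eqref{det}
\[
\det D^2w_k=\frac{2\mu_k^n}{n(n+1)\,T_k^2\,|x'|^{n-2}} .
\]
Put $P=\sigma_{k+1}^{2/n}$. Since $n\ge2$, we have $\sigma_{k+1}-\sigma_k\ge\sigma_{k+1}Ad_k/(\mu_kP)$. Therefore
\[
\sigma_{k+1}T_k\le\frac{2\mu_kP}A,\qquad \rho_k\le d_k\le\frac{\mu_kP}A,\qquad |x'|\le\frac{(n+4)\mu_kP}A .
\]
It follows that $T_k^2|x'|^{n-2}\le C(n)(\mu_k/A)^n$.
\end{proof}

Fix $A_1$ with $c(n)A_1^n>\Lambda$. We mark with a bar the objects built from $A=A_1$ and $A_0=0$.

\begin{proposition}\label{lower}
We have $v\ge\bar w$ in $\Omega$, and hence $v\ge\bar\ell_k$ for all $k$. Every $(x',t)\in K$ with $x'\ne0$ satisfies $t\gtrsim|x'|\,\Psi(|x'|/32)^{-n/2}$.
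\end{proposition}
\begin{proof}
A positive maximum of $\bar w-v$ would be attained in $\Omega$. There some $\bar w_k$ with $\det D^2\bar w_k>\Lambda$ would touch $v+\text{const}$ from below, which is impossible.

For $(x',t)\in K$ choose $k$ with $d_{k+1}\le|x'|/2<d_k$. From $\bar\ell_{k+1}\le0$ we get $t\ge|x'|/(2\bar\sigma_{k+1})$, and Lemma \ref{sums} applies.
\end{proof}

\subsection{Growth of the Coincidence Set}
Let $K_t=\{x':(x',t)\in K\}$ and $\C_t=K_t/t$. The sets $\C_t$ grow as $t$ decreases. For an ellipsoid $E\subset\R^{n-1}$, let $E^\eps$ be its dilation by $1+\eps$ about its center. For $X\subset\R^{n-1}$ put
\[
\Pi_T(X)=\{(t\xi,t):\ \xi\in X,\ T/4\le t\le3T/4\}.
\]
Suppose $E\subset\C_T$ and $(z,\tau)\in\overline\Omega$ with $\tau\le T$. Then
\begin{equation}\label{hull}
v\le v(z,\tau)\quad\text{on}\quad\Pi_T\Big(\Big(1-\frac{\vartheta\tau}{3T}\Big)E+\frac{\vartheta z}{3T}\Big),\qquad0\le\vartheta\le1 .
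\end{equation}
Indeed, a point of this set at height $t$ is a convex combination of $(z,\tau)$, with weight $\vartheta t/(3T)\le\frac14$, and a point of the cone $\{(t'\xi,t'):\xi\in E,\ 0\le t'\le T\}\subset K$.

\begin{lemma}\label{gain}
For each $N\ge1$ there is $c=c(n,\lambda,N)>0$ with the following property. Let $E$ be an ellipsoid and $0<\eps\le c$. Suppose that $E^{-N\eps}\subset\C_T$, and that $v\le s$ on $\Pi_T(E^\eps)$ with $s\le c\,\eps\,T^2|E|^{2/n}$. Then $E\subset\C_{T/2}$.
\end{lemma}
\begin{proof}
A linear change of variables makes $E=B'_1$ and $T=1$. In the new variables $\det D^2v\ge c(n)\lambda T^{2n}|E|^2$ where $v>0$, with the original values of $T$ and $|E|$. Let
\[
\zeta(t)=t-32N\eps\big(t-\tfrac12\big)^2,\qquad W=s\Big(\frac{4(|x'|-\zeta(t))}\eps\Big)_+^{1+1/n}.
\]
For $\frac14\le t\le\frac34$ we have $\zeta\ge\frac18$, so $\det D^2W\le C(n)N(s/\eps)^n$ by \eqref{det}.

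On the lateral boundary of $\Pi_1(E^\eps)$ we have $|x'|-\zeta\ge\eps/4$. At points of the top and bottom where $v>0$, we have $|x'|\ge t-N\eps$ and $\zeta=t-2N\eps$, so the same bound holds. Hence $W\ge v$ on the boundary. For small $c$, the comparison principle on $\{v>W\}$ gives $v\le W$. Finally, $W=0$ on $B'_{1/2}\times\{\frac12\}$.
\end{proof}

Put $m(r)=r^{-1}\max_{B'_r}h$ and $\beta(r)=r^{-1}\max_{B'_r}b$. Both are nondecreasing, $m>0$, and $\beta(0+)=0$.

\begin{proposition}\label{upper}
For each $0<r\le r_0/2$ there is $\rho\in[2r,r_0]$ such that
\[
m(r)^{-2/n}\gtrsim1+\int_{\min\{4r,\rho\}}^\rho\frac{s\,ds}{\overline g(s)},
\]
and either $\rho=r_0$ or $m(r)\le4\beta(\rho)$.
\end{proposition}
\begin{proof}
Write $\Sigma=m^{-2/n}$ and $a(\rho)=\rho^2/\overline g(\rho)$. Call $\rho$ good if $\beta(\rho)\le m(\rho/2)/4$.

\emph{Step 1. Two estimates for good $\rho$.} The first is
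\begin{equation}\label{gainA}
a(\rho)\le C\,\Sigma(\rho/2).
\end{equation}
Let $\tau=m(\rho/2)\rho/2$ be attained by $h$ at $x_0'$, where $|x_0'|=\rho/2$. By convexity, $h\ge\tau$ on one half $B^+$ of the ball $B'_{\rho/2}(x_0')$, while $b\le\tau/2$ there. Thus $0<v\le\overline g(\rho)$ in $B^+\times(\tau/2,\tau)$. Lemma \ref{basic} gives $\rho^{n-1}\tau\lesssim\overline g(\rho)^{n/2}$, which is \eqref{gainA}.

The second estimate states that, for a suitable $C_1$ and for $\rho\le R\le r_0$,
\begin{equation}\label{gainB}
a(\rho)\ge C_1\frac\rho R\Sigma(R)\quad\Longrightarrow\quad\Sigma(R/2)-\Sigma(R)\ge c\,\frac\rho R\Sigma(R/2).
\end{equation}
Let $m=m(R)$ and $T=mR$, so that $B'_{1/m}\subset\C_T$. Apply \eqref{hull} to all points $(z,b(z))$ with $|z|=\rho$. Since $b(z)\le m\rho/4$, we obtain $v\le\overline g(\rho)$ on $\Pi_T(B'_{(1+\rho/4R)/m})$. Now use Lemma \ref{gain} with $N=1$, $\eps=c\rho/R$ and $E=B'_{(1+\eps)/m}$. Its hypothesis on $s$ reads $\overline g(\rho)\le c\rho R\,m^{2/n}$, which is the left side of \eqref{gainB}. Its conclusion gives $m(R/2)\le m/(1+\eps)$, which implies the right side.

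\emph{Step 2. Summation.} Let $r_j=2^{-j}r_0$, $a_j=a(r_j)$ and $\Sigma_j=\Sigma(r_j)$. Choose $k$ with $r_{k+2}<r\le r_{k+1}$. Let $i$ be the largest index in $\{1,\dots,k\}$ for which $r_i$ is not good, and let $i=0$ if there is none. Then $\rho=r_i$ satisfies the stated alternative. Since $\int_{r_j}^{r_{j-1}}s\,ds/\overline g\le2a_j$ and $\Sigma(r)\ge\Sigma_{k+1}\ge\Sigma_0$, it suffices to prove
\[
\sum_{i<j\le k}a_j\lesssim\Sigma_{k+1}.
\]

For $i<j\le k$, let $l(j)$ be the largest $l\in\{0,\dots,j\}$ with $a_j\ge C_12^{l-j}\Sigma_l$. The indices $j$ with no such $l$ contribute at most $2C_1\Sigma_0$. If $l(j)=l$, then $a_j\le C2^{l-j}\Sigma_{l+1}$. This holds by maximality when $l<j$, and by \eqref{gainA} when $l=j$. Let $j_0$ be the smallest $j$ with $l(j)=l$. Applying \eqref{gainB} with $\rho=r_{j_0}$ and $R=r_l$, we get
\[
\sum_{l(j)=l}a_j\le2C\,2^{l-j_0}\Sigma_{l+1}\lesssim\Sigma_{l+1}-\Sigma_l .
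\]
Summing over $l\le k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(ii) Suppose $m(0+)>0$. Since $\beta(0+)=0$, the radius $\rho$ in Proposition \ref{upper} stays away from $0$ as $r\to0$. The integral there then tends to infinity, a contradiction.

(i) If the integral converges, Proposition \ref{lower} gives the inclusion. Conversely, suppose that the sets $\C_t$ are uniformly bounded. Let $t_k=M\mu_k$ with $M$ large, and let $E_k$ be an ellipsoid of largest volume in $\C_{t_k}$. For large $k$ its semi-axes are comparable to $1$. Put $\eps_k=\min\{\rho_k/t_k,c_1\}$ with $c_1$ small. We claim that for large $k$
\begin{equation}\label{vol}
|E_{k+1}|\ge(1+c\,\eps_k)|E_k| .
\end{equation}

We may assume $\rho_k>0$. Take a boundary point that realizes $\rho_k$, and move it towards $0$ if necessary. This gives $(z,\tau)\in\overline\Omega$ with
\[
|z|=\eps_kt_k,\qquad\tau=o(|z|),\qquad v(z,\tau)\le\mu_k|z|=\eps_kt_k^2/M .
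\]
By \eqref{hull}, $v\le\eps_kt_k^2/M$ on $\Pi_{t_k}(X)$, where $X=E_k^{-o(\eps_k)}+[0,z/(3t_k)]$.

As in the proof of John's theorem, $B'_1+[0,ae_1]$ contains the ellipsoid with center $ae_1/2$ and semi-axes $1+a/2,1,\dots,1$. We apply this to $X$ and shrink the result slightly. We obtain an ellipsoid $E$ with
\[
E^{c'\eps_k}\subset X,\qquad E^{-C\eps_k}\subset E_k,\qquad|E|\ge(1+c\,\eps_k)|E_k|,
\]
where $c,c',C$ do not depend on $c_1$ or $M$. If $c_1$ is small and $M$ is large, Lemma \ref{gain} gives $E\subset\C_{t_{k+1}}$. This proves \eqref{vol}.

The volumes $|E_k|$ are bounded, so $\sum\eps_k<\infty$. Hence $\sum\rho_k/\mu_k<\infty$, and the integral converges by Lemma \ref{sums}.

(iii) For $n=2$, formula \eqref{det} also holds with $x_1$ in place of $|x'|$. So the proof of (i) can be run on one side: replace $|x'|$ by $x_1$, restrict $g$ to $[0,r_0]$, and replace $\C_t$ by $\C_t\cap[0,\infty)$. It shows that $h'(0+)>0$ if and only if $\int_0r\,dr/\underline g_+<\infty$. The other side is the same.
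\end{proof}

\section{General Growth Boundary Value}
\subsection{Sharp Asymptotic Behavior of Free Boundary near $0$}
\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{growth}, $\underline g(s)\ge C^{-1}\varphi(s/C)$ and $\overline g(s)\le C\varphi(Cs)$. So the criterion follows from Theorem \ref{T1}. Moreover $\Psi(r)\lesssim\Phi(r/C)$, and Proposition \ref{lower} gives the lower bound for $h$.

For the upper bound, take the same constant $C$ in \eqref{growth} and \eqref{flat}, and let $\rho$ be given by Proposition \ref{upper}. The integral estimate gives $m(r)^{-2/n}\gtrsim\Phi(4Cr)-\Phi(C\rho)$. Either alternative gives $m(r)^{-2/n}\gtrsim\Phi(C\rho)$, the second one by \eqref{flat}. Adding the two bounds, we get $m(r)\lesssim\omega(4Cr)$.
\end{proof}

\subsection{A Pogorelov-type Estimate}
Suppose $u$ is smooth and convex with $u_t<0$. Write its level sets as $u(x',H(x',y))=y$. Then $H$ is convex and $H_y=1/u_t$. The two graphs have the same Gauss curvature, so
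\begin{equation}\label{hodo}
\det D^2H=\det D^2u\cdot|H_y|^{n+2}.
\end{equation}

\begin{lemma}\label{pog}
There are $M,\eps_0>0$, depending only on $n$, with the following property. Let $f$ be smooth. Let $H,\hat H$ be smooth and convex near a point $Z_0$, with $H_y,\hat H_y<0$ and $\det D^2H=f(x',H)|H_y|^{n+2}$. Put $\eta=\hat H-H$, and suppose that at $Z_0$, for some $c_0>0$ and $0<\theta\le1$,
\[
\det D^2\hat H\ge c_0|\hat H_y|^{n+2},\qquad0<\eta\le\theta,\qquad|\nabla_{x'}H|,\ |\nabla_{x'}\hat H|\le\theta .
\]
If $0<\eps\le\eps_0$ and
\[
\mathcal G=\eta\,H_{11}\,|H_y|^{-\eps}\exp\Big(\frac{H_1^2}{2M\theta^2}\Big)
\]
has a local maximum at $Z_0$, then $\eta H_{11}\le C\theta^2$ at $Z_0$, where $C=C(n,c_0,f)$.
\end{lemma}
\begin{proof}
All computations are at $Z_0$. Let $\phi=\log f(x',H)$, so that $|\phi_1|\le C$, $|\phi_y|\le C|H_y|$ and $\phi_{11}\ge-C(1+H_{11})$. Put
\[
\LL=H^{ij}\partial_{ij}-\frac{n+2}{H_y}\partial_y,\qquad\langle\xi,\xi'\rangle=H^{ij}\xi_i\xi'_j,\qquad a=\frac{H_{111}}{H_{11}},\qquad q=\frac{H_{1y}}{H_y}.
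\]
Let $N$ be the matrix of $\partial_1D^2H$ in a frame that is orthonormal for $D^2H$ and has first vector $e_1/\sqrt{H_{11}}$. Differentiating the equation gives
\[
\LL H_k=\phi_k,\qquad\operatorname{tr}N=(n+2)q+\phi_1,\qquad\LL H_{11}=|N|^2-(n+2)q^2+\phi_{11}.
\]
We have $N_{11}=a$ and $\sum_iN_{1i}^2=H_{11}\|\nabla\log H_{11}\|^2$. Hence
\[
|N|^2\ge2H_{11}\|\nabla\log H_{11}\|^2-a^2+\frac{(\operatorname{tr}N-a)^2}{n-1}.
\]
Since $\frac{(n+2)^2}{n-1}-(n+2)>3$, it follows that
\begin{equation}\label{p1}
\LL\log H_{11}\ge\|\nabla\log H_{11}\|^2+\frac{q^2-C_na^2-C}{H_{11}}-C,
\end{equation}
with $C_n$ depending only on $n$.

Let $A=M\theta^2$ and $\psi=H_1^2/(2A)-\eps\log|H_y|$. Then
\begin{equation}\label{p2}
\LL\psi=\frac{H_{11}+H_1\phi_1}A-\eps\frac{\phi_y}{H_y}+\eps\frac{H_{yy}}{H_y^2}\ge\frac{H_{11}}A-\frac C\theta .
\end{equation}
At the maximum, $\nabla\log H_{11}=-\nabla\log\eta-\nabla\psi$. Therefore
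\[
\|\nabla\log H_{11}\|^2+\LL\log\eta\ge\frac{\LL\eta}\eta+2\langle\nabla\log\eta,\nabla\psi\rangle=\frac1\eta\Big(\LL\eta+\frac{2H_1\eta_1}A-2\eps\frac{\eta_y}{H_y}\Big).
\]
Put $\mu=\hat H_y/H_y>0$, so that $\eta_y/H_y=\mu-1$. By the arithmetic-geometric mean inequality, $H^{ij}\hat H_{ij}\ge c\,\mu^{(n+2)/n}$. So the last bracket is at least $c\,\mu^{(n+2)/n}-(n+4)\mu-C\ge-C$, and
\begin{equation}\label{p3}
\|\nabla\log H_{11}\|^2+\LL\log\eta\ge-C/\eta .
\end{equation}

The first order condition also gives $a=-\eta_1/\eta-H_1H_{11}/A+\eps q$. Thus
\[
a^2\le3\Big(\frac{4\theta^2}{\eta^2}+\frac{H_{11}^2}{MA}+\eps^2q^2\Big).
\]
Choose $M=6C_n$ and $\eps_0\le1$ with $3C_n\eps_0^2\le1$. Adding \eqref{p1}--\eqref{p3} and using $\eta\le\theta\le1$, we find
\[
0\ge\LL\log\mathcal G\ge\frac{H_{11}}{2M\theta^2}-\frac C\eta-\frac{C\theta^2}{\eta^2H_{11}} .
\]
This yields $\eta H_{11}\le C\theta^2$.
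\end{proof}

\subsection{The Optimal Regularity of Free Boundary}
\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T2}, Lemma \ref{sums} and the doubling condition,
\[
h\sim|x'|\omega(|x'|),\qquad|\nabla h|\lesssim\omega(|x'|),\qquad S_{k+1}\lesssim\Phi(d_k),\qquad S_k\to\infty .
\]
Fix a small $r>0$. We bound $D^2h$ on the annulus $\{r\le|x'|\le2r\}$.

\emph{Step 1. The cut-off function.} Let $w$ be the function of Section 3.1 with $A$ small and $A_0=A\Phi(r)$. Thus $\sigma_0=A^{n/2}/\omega(r)$. For $y\ge0$ define
\[
\tilde H(x',y)=\min\{t\ge0:\ w(x',t)\le2y\}\le|x'|/\sigma_0 .
\]
Choose $k$ with $d_{k+1}\le r/2<d_k$. Then $\sigma_{k+1}\le(CA\Phi(r))^{n/2}$. Since $w\ge\ell_{k+1}$, we get $\tilde H(x',0)\ge cA^{-n/2}r\omega(r)$ on the annulus. We fix $A$, independently of $r$, so small that
\begin{equation}\label{depth}
\tilde H(x',0)\ge h(x')+2r\omega(r)\quad\text{for }r\le|x'|\le2r .
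\end{equation}

Next let $j$ be the largest index with $\bar\sigma_j\le\sigma_0/4$, and put $R=\max\{4d_j,3r\}$. From $\sigma_0<4\bar\sigma_{j+1}$ we get $\Phi(r)\lesssim S_{j+1}\lesssim\Phi(d_j)$. Hence $\omega(2R)\lesssim\omega(r)$, and in particular $2R<r_0$ for small $r$. We claim that
\begin{equation}\label{outer}
w\le2v\quad\text{in }\overline\Omega\cap\{|x'|\ge R\}.
\end{equation}
For $k<j$, \eqref{zeta} gives $\bar\zeta_k\le\zeta_k$, so $w_k\le\bar w_k\le v$. For $k\ge j$, consider a point with $w_k>0$ and $|x'|\ge4d_j$. There $\sigma_0t<|x'|$, so
\[
v\ge\bar\ell_j\ge\mu_j|x'|/2\ge w_k/2 .
\]
This proves \eqref{outer}.

\emph{Step 2. Approximation.} Let $u$ solve \eqref{eq} with boundary value $v_0+\delta$. Then $v\le u\le v+\delta$. If $u(x)>0$, then $u>0$ on half of any ball centered at $x$. So by Lemma \ref{basic}, $u$ vanishes on any given compact subset of $\operatorname{int}K$ once $\delta$ is small. For $x'\in B'_{2R}$ and $y\ge0$ let
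\[
H(x',y)=\min\{t:\ (x',t)\in\overline\Omega,\ u(x',t)\le y\}.
\]
This function is convex and nonincreasing in $y$, and $H(\cdot,0)\to h$ uniformly on $B'_{2R}$ as $\delta\to0$. For small $\delta$ we thus have
\[
0\le H\le h+r\omega(r)\lesssim R\,\omega(r).
\]
By convexity $|\nabla_{x'}H|\lesssim\omega(r)$ for $|x'|\le R$. Let $\theta=C\omega(r)\le1$ be an upper bound for these slopes and for $1/\sigma_0$.

The set $O=\{u<w/2\}$ is compactly contained in $\Omega$, by Lemma \ref{sub}(a). It lies in $\{|x'|<R\}$, by \eqref{outer}. Moreover, $u$ is strictly convex, and hence smooth, in $O\cap\{u>0\}$. To see this, let $\ell$ support $u$ at a point $x_0$ of this set. By Lemma \ref{positive}, the contact set $\{u=\ell\}$ does not meet $\{u=0\}$. If it is not a single point, Caffarelli's localization theorem \cite{Ca} places all its extreme points on $\partial\Omega$, where $w/2<\ell$. Convexity of $w$ then gives $w(x_0)/2<u(x_0)$, a contradiction.

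\emph{Step 3. The maximum principle.} Suppose $\tilde H>H$ at $(x',y)$ with $y>0$. Then $x=(x',H)$ lies in $O$, with $u(x)=y$ and $u_t(x)<0$. So $H$ is smooth near $(x',y)$, and by \eqref{hodo} it solves the equation of Lemma \ref{pog}. For small $\eps>0$ and unit vectors $\xi\in\R^{n-1}$, consider on this set
\[
\mathcal G=(\tilde H-H-\eps)_+\,H_{\xi\xi}\,|H_y|^{-\eps}\exp\Big(\frac{H_\xi^2}{2M\theta^2}\Big).
\]
The functions $H$ and $\tilde H$ are continuous up to $y=0$, so $\{\tilde H-H\ge\eps\}$ is a compact subset of $B'_R\times[0,\infty)$. By Lemma \ref{positive}, as $y\to0$ the factor $H_{\xi\xi}$ stays bounded and $|H_y|\to\infty$ uniformly. Hence $\mathcal G$ attains a positive maximum at some $Z_0=(x_0',y_0)$ with $y_0>0$. After a rotation, the maximizing direction is $\xi=e_1$.

At the point $(x_0',\tilde H(Z_0))$ take $w_k$ from Lemma \ref{sub}(b), and define $\hat H$ near $Z_0$ by $w_k(x',\hat H)=2y$. Then $\hat H\le\tilde H$, with equality at $Z_0$. Also $|\nabla_{x'}\hat H|=1/\zeta_k'\le1/\sigma_0$, and by \eqref{hodo}
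\[
\det D^2\hat H\ge2^{-n}c(n)A^n|\hat H_y|^{n+2}\quad\text{at }Z_0 .
\]
Lemma \ref{pog}, applied to $\hat H-\eps$, gives $\max\mathcal G\le C\theta^2\sup_O|\nabla u|^\eps$. Letting $\eps\to0$, we obtain
\[
(\tilde H-H)\,|D^2_{x'}H|\le C\omega(r)^2\quad\text{on }\{\tilde H>H,\ y>0\},
\]
with $C$ independent of $r$ and $\delta$. By \eqref{depth}, $\tilde H-H\ge r\omega(r)/2$ on the annulus for small $y$. There $|D^2_{x'}H|\lesssim\omega(r)/r$. Letting $y\to0$ and then $\delta\to0$ proves \eqref{curv}.

\emph{Step 4. The modulus of continuity.} Let $|x'-z'|\le\delta$. If $|x'|\le2\delta$, both gradients are $\lesssim\omega(\delta)$. Otherwise \eqref{curv} gives $|\nabla h(x')-\nabla h(z')|\lesssim\delta\,\omega(|x'|)/|x'|$. So the modulus $\varpi$ of $\nabla h$ satisfies $\varpi\lesssim\omega^\sharp$.

Conversely, $|\nabla h|\ge h/|x'|$ and $\nabla h(0)=0$ give $\varpi(r)\gtrsim\omega(r)$. Subadditivity gives $\varpi(\delta)\ge\delta\,\varpi(r)/(2r)$ for $r\ge\delta$. Hence $\varpi\gtrsim\omega^\sharp$. Finally,
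\[
\omega(\delta)\le\omega^\sharp(\delta)\le2\delta\int_\delta^2\frac{\omega(s)}{s^2}\,ds,
\]
and the Dini criterion follows from Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Part (i), and part (ii) for $\alpha\le2$, follow by computing $\omega$. The optimality in (ii) follows from $h\sim|x'|^\alpha$.

For $\alpha>2$ we rescale as in \cite{HH}, setting
\[
v^r=r^{-2-\frac2n(\alpha-1)}v(rx',r^\alpha t),\qquad h_r=r^{-\alpha}h(rx')\sim|x'|^\alpha .
\]
Let $\ell$ be the tangent plane of $h_r$ at a unit vector $e$, so $|\nabla\ell|\le C$. For $0<s<1$ we have
\[
(1-s)\ell(0)+s\,h_r(e)=\ell(se)\le Cs^\alpha .
\]
Taking $s$ small gives $\ell(0)\le-c_1$. Boundary points where $v^r$ is small are close to $0$. So for a fixed $s_0>0$ the set $\{v^r\le s_0,\ t\le\ell+c_1/2\}$ does not meet the fixed boundary.

For $\tau\le c_1/2$, the base of the cap $\{h_r\le t\le\ell+\tau\}$ contains $B'_{c\tau}(e)$ and lies in $B'_C$. Fix $\tau$ small in terms of $s_0$. Normalize the cap by an affine map, which has bounded distortion, and multiply $v^r$ by the constant that preserves the equation. Then Lemma \ref{local} applies, and gives $\|h_r\|_{C^{2,\gamma}(B'_c(e))}\le C$ for each $\gamma<1$. Thus on $\{r\le|x'|\le2r\}$,
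\[
|D^2h|\lesssim r^{\alpha-2},\qquad[D^2h]_{C^\gamma}\lesssim r^{\alpha-2-\gamma}.
\]
Hence $h\in C^{2,\gamma}$ whenever $\gamma<1$ and $\gamma\le\alpha-2$.
\end{proof}

\section{Quadratic Growth Boundary Value}
We now prove Theorem \ref{T4}. After rescaling $t$ we may assume $f(0)=1$. Equation \eqref{mink} is the case $d=n-1$, $p=n+1$ of Lemma \ref{CW}, and it is algebraic if $n=2$. Let $\sigma_1,\sigma_2$ be its solutions for data $P_1,P_2$ in place of $Q^*$. Evaluating the equations at a maximum of $\sigma_1/\sigma_2$ gives
\begin{equation}\label{stab}
\max(\sigma_1/\sigma_2)\le\max(P_1/P_2)^{n/2}.
\end{equation}
Support functions are extended to $\R^{n-1}$ with homogeneity one.

\subsection{Barriers with the Exact Profile}
Let $\D F=2F-2zF'+z^2F''$. For a function $J$ on $(0,\infty)$ put
\[
Y(z)=(1+z^n)^{2/n}\int_z^\infty\frac{sJ(s)\,ds}{(1+s^n)^{1+2/n}},\qquad F(z)=z\int_z^\infty\frac{Y(s)}{s^2}\,ds .
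\]
Then $F-zF'=Y$ and $(1+z^n)Y'=2z^{n-1}Y-zJ$. It follows that
\begin{equation}\label{ode}
F''+z^{n-2}\D F=J,\qquad\D F=\frac{2Y+z^2J}{1+z^n}.
\end{equation}
Let $F_0$ and $F_1$ correspond to $J_0=\frac n{2\kappa z}$ and $J_1=z^{-1}+z^{-3/2}$. The value of $\kappa$ is chosen so that
\[
F_0(0)=\frac n{2\kappa}\int_0^\infty\frac{ds}{(1+s^n)^{1+2/n}}=\frac n{2\kappa}\cdot\frac{\mathrm B(\frac1n,\frac1n)}{2n}=1 .
\]
Fix a small $\delta>0$ and let $F_\pm=F_0\mp\delta F_1$. By the formulas above, $F=F_\pm$ satisfies $F(0)=1+O(\delta)$ and
\begin{equation}\label{F}
\begin{gathered}
|F|+|zF'|+|z^2F''|\lesssim\D F\sim(1+z)^{1-n},\\
|F-F(0)|+|zF'|+|z^2F''|\lesssim\sqrt z .
\end{gathered}
\end{equation}
Choose $2$-homogeneous functions $P_\pm$, smooth with $D^2P_\pm>0$ away from $0$, such that
\[
F_+(0)P_+\ge(1+3\delta)Q^*,\qquad F_-(0)P_-\le(1-3\delta)Q^*,\qquad P_\pm=(1+O(\delta))Q^* .
\]
Let $\sigma_\pm$ solve \eqref{mink} with $P_\pm$ in place of $Q^*$. By \eqref{stab}, $\sigma_\pm\to\sigma$ as $\delta\to0$. For a parameter $t_*>0$ define
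\[
V_\pm(p,t)=tL^{n/2}\sigma_\pm(p)+P_\pm(p)F_\pm(z),\qquad L=\log\frac{t_*}t,\qquad z=\frac{\kappa\,tL^{n/2-1}\sigma_\pm(p)}{P_\pm(p)} .
\]
These functions extend continuously to $t=0$ and to $p=0$.

\begin{lemma}\label{V}
There are $L_1\ge n$ and $\delta'>0$, independent of $t_*$, such that for $p\ne0$ and $L\ge L_1$ we have $D_p^2V_\pm>0$ and
\begin{gather}
-\partial_{tt}V_+>(1+\delta')\det D_p^2V_+,\qquad-\partial_{tt}V_-<(1-\delta')\det D_p^2V_-,\label{V1}\\
V_+\ge(1+2\delta)Q^*+\tfrac12tL^{n/2}\sigma_+,\qquad V_-\le(1-2\delta)Q^*+2tL^{n/2}\sigma_- .\label{V2}
\end{gather}
\end{lemma}
\begin{proof}
We drop the signs, and let constants depend on $\delta$. Since $V=P\,(Lz/\kappa+F(z))$, the bounds \eqref{V2} follow from $|F-F(0)|\lesssim\sqrt z$ for large $L$.

Put $\theta=p/|p|$, $e=\kappa\sigma(\theta)/P(\theta)$ and $\Theta=P(\theta)e^2L^{n-2}$. Along the flow in $t$ we have $tz_t=z(1+O(1/L))$ and $t^2z_{tt}=O(z/L)$. Also $Pz^2/t^2=\Theta$, and
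\[
\sigma\,(tL^{n/2})''=-\Theta J_0\,(1+O(1/L)).
\]
Using \eqref{F} and \eqref{ode}, we obtain
\begin{equation}\label{Vtt}
\Theta^{-1}V_{tt}=F''-J_0+O(J_1/L)=\mp\delta J_1-z^{n-2}\D F+O(J_1/L).
\end{equation}
Next,
\[
D_p^2V=\frac{Lz}eD^2\sigma(\theta)+N,\qquad N=D_p^2(PF(z))=F\,D^2P+O(|zF'|+|z^2F''|).
\]
The first matrix has kernel $\R\theta$. By \eqref{mink}, its determinant on $\theta^\perp$ is $e^2(Lz)^{n-2}$. Since $z$ is homogeneous of degree $-1$ in $p$, we have $\theta\cdot N\theta=P(\theta)\D F$.

For $z\le z_0$ with $z_0$ small, $N>0$ by \eqref{F}. So $D_p^2V>0$ and $\Theta^{-1}\det D_p^2V\le C$. We fix $z_0$ so small that this quantity and $z^{n-2}\D F$ are both at most $\delta J_1/8$ for $z\le z_0$.

For $z\ge z_0$ we use $|N|\lesssim\D F$ and take the Schur complement of the $\theta^\perp$ block. For large $L$ this gives $D_p^2V>0$ and
\[
\Theta^{-1}\det D_p^2V=z^{n-2}\D F\,(1+O(1/L)),\qquad z^{n-2}\D F\lesssim J_1 .
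\]
In both ranges, \eqref{Vtt} gives $\pm(V_{tt}+\det D_p^2V)\le-\frac\delta2\Theta J_1$ for large $L$, while $\det D_p^2V\lesssim\Theta J_1$. This proves \eqref{V1}.
\end{proof}

\subsection{Exact Asymptotic Behavior of Free Boundary}
For $0\le t\le\bar t$ consider the partial Legendre transform
\[
U(p,t)=\max\{p\cdot x'-v(x',t):\ (x',t)\in\overline\Omega\}.
\]
It is continuous, convex in $p$ and concave in $t$, and $0\le U\le C|p|$. As $s\downarrow0$, the quotient $U(sp,t)/s$ tends to the support function $\sigma_{K_t}(p)$ of $K_t$. A maximizing point satisfies $v\le C|p|$, so by \eqref{zero} it tends to $0$ as $(p,t)\to0$.

Hence there are $p_1,t_1>0$ with the following property. For $|p|\le p_1$ and $t\le t_1$, all maximizing points lie in a neighborhood of $0$ in which $|f-1|<\delta'/2$ and $g\ge Q/(1+\delta)$. In this range,
\begin{equation}\label{bdry}
U(p,t)\le(1+\delta)Q^*(p)\quad\text{if a maximizing point lies on }\partial\Omega .
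\end{equation}

\begin{lemma}\label{touch}
In $\{0<|p|<p_1,\ 0<t<t_1,\ L>L_1\}$, the function $U-V_+$ has no positive local maximum, and $U-V_-$ has no local minimum.
\end{lemma}
\begin{proof}
Suppose that $U-V$ has such an extremum at $(p_0,t_0)$, with value $m$. Let $x_0=(\nabla_pV(p_0,t_0),t_0)$, and let $W$ be the local partial Legendre transform of $V$ near $x_0$. Then
\[
D^2_{x'}W>0,\qquad\nabla_{x'}W(x_0)=p_0,\qquad\det D^2W=-V_{tt}/\det D_p^2V .
\]

Consider a maximum of $U-V_+$. The convex function $U(\cdot,t_0)$ is differentiable at $p_0$, so $x_0$ is the maximizing point. It lies in $\Omega$, by \eqref{bdry}, \eqref{V2} and $m>0$. The inequality $v\ge p\cdot x'-U$ shows that $W-m$ touches $v$ from below at $x_0$. By \eqref{V1}, $W$ is convex with $\det D^2W>1+\delta'$. This contradicts \eqref{eq}.

Consider a minimum of $U-V_-$. Since $V$ is strictly convex in $p$, for $x$ near $x_0$ the concave function $p\mapsto p\cdot x'-U(p,t)$ attains its maximum near $p_0$. This maximum is at most $W(x)-m$. It equals $v(x)$ if $x\in\overline\Omega$, and it would be infinite otherwise. Hence $x_0\in\Omega$ is a maximizing point for $(p_0,t_0)$, and $W-m$ touches $v$ from above there. Since $p_0\ne0$ and $v\ge0$, we have $v(x_0)>0$. So $\det D^2W(x_0)\ge1-\delta'$, contrary to \eqref{V1}.
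\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
\emph{Step 1. Upper bound for $K_t$.} We compare $U$ and $V_+$ on $\{|p|\le p_1,\ 0\le t\le t_1\}$. By \eqref{bdry}, $U(p,0)\le(1+\delta)Q^*(p)$. By continuity, $U\le(1+2\delta)Q^*$ for $|p|=p_1$ and $t\le t_2$, with some $0<t_2<t_1$. For $t_2\le t\le t_1$ we have $U\le C|p|\le\frac12tL^{n/2}\sigma_+$ if $t_*$ is large.

By \eqref{V2}, $U\le V_+$ on the boundary of the region. Both functions vanish at $p=0$. So Lemma \ref{touch} gives $U\le V_+$. Letting $p\to0$ along rays, we get
\[
\sigma_{K_t}\le t\big(\log(t_*/t)\big)^{n/2}\sigma_+\quad\text{for small }t .
\]

\emph{Step 2. Lower bound for $K_t$.} Let $M=L_1^{n/2}\max_{\mathbb S^{n-2}}\sigma_-$. By Theorem \ref{T1}(ii), there is a small $T$ with $B'_{2MT}\subset K_T$. Thus $U(p,T)\ge2MT|p|$.

Given a small $p$, take $x'\in\partial Q^*(p)$, so that $|x'|\le C|p|$. Then
\[
U(p,b(x'))\ge p\cdot x'-g(x')=Q^*(p)-o(|p|^2),\qquad b(x')\le\tau(p):=\max_{B'_{C|p|}}b .
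\]
The hypothesis on $b$ gives $\tau(\log\frac1\tau)^{n/2}=o(|p|)$. We interpolate between the heights $b(x')$ and $T$, using concavity in $t$. After decreasing $p_1$ and $t_1$, we obtain
\[
U\ge(1-\delta)Q^*+2Mt|p|\quad\text{on}\quad D=\{|p|\le p_1,\ \tau(p)\le t\le t_1\}.
\]

Now take $t_*=e^{L_1}t_1$, with $t_1$ so small that $t_*\le1$. We check that $V_-\le U$ on $\partial D$, using \eqref{V2}.
\begin{itemize}
\item On $t=t_1$ we have $L=L_1$, and the inequality follows from the choice of $M$.
\item On $t=\tau(p)$ we have $tL^{n/2}=o(|p|)$, uniformly in $t_*\le1$. So $2tL^{n/2}\sigma_-\le\delta Q^*$ if $p_1$ is small.
\item On $|p|=p_1$ we have $tL^{n/2}\le t_1L_1^{n/2}$. So the same bound holds if $t_1$ is then chosen small.
\end{itemize}
Lemma \ref{touch} gives $U\ge V_-$ in $D$. Letting $p\to0$, we get
\[
\sigma_{K_t}\ge t\big(\log(t_*/t)\big)^{n/2}\sigma_-\quad\text{for small }t .
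\]

\emph{Step 3. Conclusion.} Let $t\to0$ and then $\delta\to0$. We find that $K_t/\big(t(\log\frac1t)^{n/2}\big)\to\mathcal K$ in the Hausdorff distance. Since $x'\in\partial K_{h(x')}$,
\[
\|x'\|_{\mathcal K}=(1+o(1))\,h(x')\Big(\log\frac1{h(x')}\Big)^{n/2}.
\]
In particular $\log h(x')/\log|x'|\to1$, and the asymptotic formula follows.

If $Q=\frac12x'\cdot Ax'$, then $Q^*=\frac12p\cdot A^{-1}p$. The function $\sigma=c\sqrt{p\cdot A^{-1}p}$ satisfies $\det(\nabla^2\sigma+\sigma I)=c^{n-2}(\det A)^{-1}(p\cdot A^{-1}p)^{-n/2}$. So it solves \eqref{mink} when $c^2=f(0)/((2\kappa)^n\det A)$. Then $\|x'\|_{\mathcal K}=c^{-1}\sqrt{x'\cdot Ax'}$, which gives the last formula of the theorem.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ca} L. A. Caffarelli, A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity, Ann. of Math. 131 (1990), 129--134.
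\bibitem{CW} K.-S. Chou and X.-J. Wang, The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry, Adv. Math. 205 (2006), 33--83.
\bibitem{DL} P. Daskalopoulos and K.-A. Lee, Fully degenerate Monge-Amp\`ere equations, J. Differential Equations 253 (2012), 1556--1591.
\bibitem{Fi} A. Figalli, The Monge-Amp\`ere Equation and Its Applications, European Mathematical Society, 2017.
\bibitem{GJM} J. A. G\'alvez, A. Jim\'enez and P. Mira, A classification of isolated singularities of elliptic Monge-Amp\`ere equations in dimension two, Comm. Pure Appl. Math. 68 (2015), 2085--2107.
\bibitem{HH} H. Han and G. Huang, Regularity of free boundary for Monge-Amp\`ere obstacle problem up to the boundary, arXiv:2610.08351.
\bibitem{HTW} G. Huang, L. Tang and X.-J. Wang, Regularity of free boundary for the Monge-Amp\`ere obstacle problem, Duke Math. J. 173 (2024); arXiv:2111.10575.
\bibitem{JMSTX} T. Jin, C. Mooney, A. Sen, X. Tu and J. Xiong, Monotonicity, regularity and classification for the Monge-Amp\`ere obstacle problem, arXiv:2611.29855.
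\bibitem{JTX} T. Jin, X. Tu and J. Xiong, Regularity and classification of the free boundary for a Monge-Amp\`ere obstacle problem, arXiv:2504.21253.
\bibitem{Sa} O. Savin, The obstacle problem for Monge-Amp\`ere equation, Calc. Var. Partial Differential Equations 22 (2005), 303--320.
\end{thebibliography}
\end{document}
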